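\documentclass{amsproc}
\usepackage{amssymb}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\w}{{\omega}}
\begin{document}

\title{Cobordism of symplectic manifolds and finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} This note gives a short proof of Morava's theorem that
Ginzburg's cobordism ring of integral symplectic manifolds is the
complex bordism ring of $\C P_{\infty}$. Surjectivity follows from one
binomial identity. Injectivity, which the earlier proofs quote from
Ginzburg, is proved as well, with an explicit formula in place of the
$h$-principle. \end{abstract}

\maketitle

\section*{\bf Introduction}

A closed two-form is integral if it represents the Chern class of a
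complex line bundle. A manifold with an integral symplectic form thus
carries two pieces of topological data: such a line bundle, and an
almost-complex structure. Ginzburg [4] organized these manifolds into a
cobordism ring $\B_{*}$, and showed that the two data define an
embedding $\gamma$ of $\B_{*}$ in the complex bordism ring $MU_{*}B\T$
of the classifying space $B\T = \C P_{\infty}$ of the circle. Morava
[9 \S 2.5] used the formal group law of complex cobordism to prove that
$\gamma$ is an isomorphism, and Baker [2] found a second proof by
calculating with Milnor hypersurfaces. Both take injectivity from
Ginzburg, whose argument rests on an $h$-principle of McDuff [7].

Here the whole theorem is deduced from textbook facts about complex
bordism. Surjectivity comes from the observation that the characteristic
numbers of $(V,k\w)$ are polynomials in $k$. The value of a polynomial
at $k=0$ is an {\it integer} combination of its values at
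$k = 1,2,\dots$, so $V$ with the trivial line bundle is an integer
combination of symplectic manifolds. Injectivity comes from a formula
involving two sawtooth functions.

The first section recalls the facts that are needed, the second contains
the proof, and the third compares it with its predecessors. A reader who
grants Ginzburg's theorem, as [2] and [9] do, can stop after
Proposition 2.2.

\section*{\bf \S 1 Bordism of manifolds with a line bundle}

A stable complex structure on a manifold $M$ is a complex structure on
some $TM \oplus \R^{s}$, taken up to homotopy and the addition of trivial
summands $\C$. The elements of $MU_{*}B\T$ are the bordism classes
$[M,\LL]$ of closed stably complex manifolds with a complex line bundle,
and the Pontrjagin product is
$$[M,\LL]\,[M',\LL'] = [M \times M', \LL \boxtimes \LL'] \;.$$
The classes $[M]$ with trivial line bundle form the subring $MU_{*}$.
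The one substantial result to be quoted is the classical theorem of
Milnor and Novikov [8, 12; see 14, Ch.\ VII]: \medskip

\noindent (A) {\it The group $MU_{*}$ is generated by the classes of
smooth complex projective varieties, and its elements are determined by
their Chern numbers.} \medskip

\noindent It has two standard consequences. \medskip

\noindent (B) {\it The classes $\beta_{m} = [\C P_{m},\OO(1)]$,
$m \geq 0$, are a basis of $MU_{*}B\T$ over $MU_{*}$.} \medskip

\noindent Indeed, the Atiyah-Hirzebruch spectral sequence is
concentrated in even degrees, so it collapses, and the $\beta_{m}$ map to
a basis of $H_{*}(B\T;\Z)$; cf.\ [1, Part II]. \medskip

\noindent (C) {\it An element $[M,\LL]$ of $MU_{2n}B\T$ is determined by
its mixed Chern numbers
$$\bigl( c_{I}(M)\, c_{1}(\LL)^{r} \bigr)[M] \;, \qquad 0 \leq r \leq n
\;,$$
where $c_{I}$ runs over the monomials of degree $2(n-r)$ in the Chern
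classes.} \medskip

\noindent For a nonzero element can be written as
$\sum_{m \leq r} a_{m}\beta_{m}$ with $a_{r} \neq 0$. Its mixed numbers
with exponent $r$ are the Chern numbers of $a_{r}$, which do not all
vanish.

\section*{\bf \S 2 The cobordism ring of symplectic manifolds}

\noindent {\bf 2.1} A two-form on a manifold of dimension $2n$ or $2n+1$
has {\it maximal rank} if its rank is $2n$ at every point. In dimension
$2n+1$ this means that each tangent space contains a hyperplane on which
the form is nondegenerate. The kernel of the form is then a line, and the
form is nondegenerate on every hyperplane transverse to that line.

The elements of $\B_{2n}$ are cobordism classes of pairs $(V,\w)$, where
$V$ is a closed oriented $2n$-manifold, possibly disconnected, and $\w$
is an integral symplectic form. The orientation is $\epsilon$ times that
of $\w^{n}$, for a locally constant sign $\epsilon$. A pair {\it bounds}
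if $V$ is the boundary of a compact oriented manifold $W$ carrying a
closed integral two-form $\Omega$ of maximal rank which restricts to
$\w$. Sums are disjoint unions, negatives are obtained by reversing the
orientation, and products are Cartesian.

Choose a line bundle $\LL$ on $V$ whose Chern class is represented by
$\w$, and an almost-complex structure $j$ for which $\w(-,j-)$ is a
Riemannian metric. Give $V$ the stable complex structure
$j \oplus \epsilon i$ on $TV \oplus \C$, which induces the given
orientation. Ginzburg's ring homomorphism is
$$\gamma : \B_{*} \rightarrow MU_{*}B\T \;, \qquad
\gamma(V,\w) = [V,\LL] \;.$$
It is well defined by (C). The mixed Chern numbers
$\int_{V} c_{I}(TV,j)\, \w^{r}$ do not depend on the choices, and they
vanish when $(V,\w)$ bounds, because the symplectic vector bundle $TV$
then extends over $W$ as $TW/\ker \Omega$. \bigskip

\noindent {\bf 2.2 Proposition} {\it If $V$ is a smooth projective
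variety of complex dimension $n$, and $\w$ is the restriction of the
Fubini-Study form representing $c_{1}(\OO(1))$, then
$$[V] = \sum_{k=1}^{n+1} (-1)^{k-1} \binom{n+1}{k}\, \gamma(V,k\w) \;.
\leqno(*)$$
Consequently $\gamma$ is surjective.} \medskip

\noindent {\it Proof:} Each mixed Chern number of $[V,\OO(k)]$ is a
polynomial of degree at most $n$ in $k$, so its $(n+1)$st difference
vanishes. By (C),
$$\sum_{k=0}^{n+1} (-1)^{k} \binom{n+1}{k}\, [V,\OO(k)] = 0 \;.$$
Here $[V,\OO(0)] = [V]$, while $[V,\OO(k)] = \gamma(V,k\w)$ for
$k \geq 1$; this is $(*)$. The image of $\gamma$ is therefore a subring
which contains $MU_{*}$, by (A). It also contains every
$\beta_{m} = \gamma(\C P_{m},\w)$, so by (B) it is all of $MU_{*}B\T$.
\hfill $\square$ \bigskip

For injectivity we have to turn a stably complex null-bordism into one
with a closed two-form of maximal rank. The following standard lemma
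removes the word `stably'. \bigskip

\noindent {\bf 2.3 Lemma} {\it Let $E$ be a real vector bundle of rank
greater than $\dim W$ over a compact manifold $W$, and let $J_{0}$ be a
complex structure on $E|_{\partial W}$. If $J_{0} \oplus i$ extends to a
complex structure $J$ on $E \oplus \C^{k}$, then $J_{0}$ extends to a
complex structure on $E$.} \medskip

\noindent {\it Proof:} The summands $\C$ can be removed one at a time, so
assume $k=1$. Let $e$ be the section $(0,1)$ of $F = E \oplus \C$. Then
$ie$ and $Je$ define nowhere zero sections of $F/\R e$ which agree over
$\partial W$. The rank of this bundle exceeds the dimension of
$W \times [0,1]$, so by general position the two are homotopic, relative
to $\partial W$, through nowhere zero sections. Their quotient bundles
$F/\langle e,ie \rangle = E$ and $F/\langle e,Je \rangle$ are thus
isomorphic, by an isomorphism which is the identity over $\partial W$.
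On the second quotient $J$ induces a complex structure, equal to $J_{0}$
over $\partial W$. \hfill $\square$ \bigskip

The next statement is the part of McDuff's theorem [7] that we need.
Neither $\eta$ nor $\theta$ is assumed to be closed. \bigskip

\noindent {\bf 2.4 Proposition} {\it Let $\eta$ be a two-form of maximal
rank on a compact oriented $(2n+1)$-manifold $W$, and let $\theta$ be any
two-form supported in the interior of $W$. There is a one-form $\alpha$,
supported in the interior, such that $\eta + \theta + d\alpha$ has
maximal rank.} \medskip

\noindent {\it Proof:} By a partition of unity, $\theta$ is a finite sum
of terms $dx \wedge \lambda$, with $x$ a smooth function on $W$ and
$\lambda$ a one-form supported in the interior. We can add these one at a
time, taking the result of each step as the new $\eta$; so assume
$\theta = dx \wedge \lambda$.

Since $W$ and $TW/\ker\eta$ are oriented, $\ker \eta$ is spanned by a
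vector field $\xi$. Choose a one-form $\tau$ with $\tau(\xi) = 1$ and a
constant $R > \max |\lambda(\xi)|$, and put
$$\tau_{1} = \lambda + R\tau \;, \qquad \tau_{2} = -R\tau \;.$$
Then $\lambda = \tau_{1} + \tau_{2}$. The functions $\tau_{a}(\xi)$ are
nowhere zero, so $\eta$ is nondegenerate on both of the hyperplane fields
$H_{a} = \ker \tau_{a}$.

Let $f_{1} : \R \rightarrow \R$ be smooth of period one, with
$f_{1}(t) = t$ for $|t| \leq 1/3$, and let $f_{2}(t) = f_{1}(t - 1/2)$.
These sawtooth functions are bounded, and {\it at every $t$ at least one
of them has derivative} $1$. Choose a smooth function $\rho$, supported
in the interior and equal to $1$ on the support of $\lambda$, and set
$$\alpha = - \frac{1}{N} \sum_{a=1}^{2} f_{a}(Nx)\, \rho\, \tau_{a} \;.$$
Since $\theta = \rho\, dx \wedge (\tau_{1} + \tau_{2})$, we have
$$\eta + \theta + d\alpha =
\Bigl( \eta - \frac{1}{N} \sum_{a=1}^{2} f_{a}(Nx)\, d(\rho\tau_{a})
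\Bigr) + \sum_{a=1}^{2} \bigl(1 - f_{a}'(Nx)\bigr)\, \rho\,
dx \wedge \tau_{a} \;.$$
The form in large parentheses tends uniformly to $\eta$ as
$N \rightarrow \infty$. By compactness, for large $N$ it is everywhere
nondegenerate on both $H_{1}$ and $H_{2}$. At any given point the last
sum has at most one nonzero term, so it restricts to zero on $H_{1}$ or
on $H_{2}$. On that hyperplane $\eta + \theta + d\alpha$ is
nondegenerate. \hfill $\square$ \bigskip

\noindent {\bf 2.5 Theorem} {\it Ginzburg's map
$\gamma : \B_{*} \rightarrow MU_{*}B\T$ is an isomorphism of graded
rings.} \medskip

\noindent {\it Proof:} By 2.2 it remains to show that a $2n$-dimensional
pair $(V,\w)$ with $\gamma(V,\w) = 0$ bounds. The hypothesis provides a
compact oriented manifold $W$ with boundary $V$, over which $\LL$ and the
stable complex structure $j \oplus \epsilon i$ extend. Put
$E = TW \oplus \R$, so that the outward normal identifies $E|_{V}$ with
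$TV \oplus \C$. By 2.3, $j \oplus \epsilon i$ extends to a complex
structure $J$ on $E$. Extend the metric $\w(-,j-)$ on $TV$ to a
$J$-invariant metric $g$ on $E$. The two-form $g(J-,-)$ is nondegenerate
on $E$, so its restriction $\eta$ to the hyperplane field $TW \subset E$
has maximal rank; and $\eta$ restricts to $\w$ on $TV$.

Now choose a unitary connection on $\LL|_{V}$ with Chern form $\w$, and
extend it over $W$. The Chern form $\sigma$ of the extension is closed
and integral, and it too restricts to $\w$. All the forms
$(1-t)\eta + t\sigma$, $0 \leq t \leq 1$, are therefore nondegenerate on
$TV$, and so have maximal rank on a common neighborhood of $V$. Replacing
$t$ by a cutoff function supported in that neighborhood, we may assume
that $\eta = \sigma$ near $V$.

Apply 2.4 with $\theta = \sigma - \eta$. The resulting form
$\Omega = \sigma + d\alpha$ has maximal rank, is closed and integral,
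and restricts to $\w$. Thus $(V,\w)$ bounds. \hfill $\square$ \bigskip

The form $\Omega$ is the Chern form of a connection on $\LL$ extending
the one chosen on $V$. Hence the same proof identifies the cobordism ring
of prequantized manifolds [9 \S 2.1], in which the bundle and connection
are part of the data, with $MU_{*}B\T$ and so with $\B_{*}$.

\section*{\bf \S 3 Remarks on the argument}

\noindent {\bf 3.1} By itself, (A) shows only that $\gamma$ becomes
surjective when the line bundle is forgotten. The difficulty is to obtain
classes whose line bundle is trivial. Morava [9 \S 2.2--2.5] first
obtains the projective spaces, by an induction which clears denominators
in rational Chern polynomials. He then reaches the coefficients of the
formal group law in a completed localization, and removes the
localization by considering indecomposables. Formula $(*)$ replaces all
of these steps, since it has no denominators and applies to every
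projective variety. For example, suppressing $\gamma$,
$$\begin{array}{l}
[\C P_{1}] = 2(\C P_{1},\w) - (\C P_{1},2\w) \;, \\[2pt]
{[\C P_{2}]} = 3(\C P_{2},\w) - 3(\C P_{2},2\w) + (\C P_{2},3\w) \;.
\end{array}$$

The closest predecessor of 2.2 is Baker's proof [2], to which the idea of
using the symplectic structures on Milnor's projective generators is
due. That proof goes through bordism formulas for the Milnor
hypersurfaces; here no class has to be calculated, and it does not matter
which varieties generate $MU_{*}$. Polynomial dependence on $k$ already
appears in [9 \S 1] and [10 \S 3.1], though it is not used there to
extrapolate to $k=0$. The extrapolation is the familiar one that recovers
$\chi(\OO_{V})$ from the values of a Hilbert polynomial. \bigskip

\noindent {\bf 3.2} The plan of 2.5, first to solve the problem for
bundles and then to make the form closed, is Ginzburg's [4]; see also
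[6, Appendix H]. The second step is normally supplied by McDuff's
$h$-principle, which is proved in [7] by Gromov's convex integration [5],
and in [3] also from Gromov's theorem on symplectic structures on open
manifolds. Correcting one term at a time by a rapid oscillation is the
idea behind convex integration, and goes back to Nash [11]. What 2.4 adds
is the splitting $\lambda = \tau_{1} + \tau_{2}$ together with the
staggered sawteeth. These make the oscillation explicit and keep the form
nondegenerate on one of two fixed hyperplanes, so that none of the
general theory is required. \bigskip

\noindent {\bf 3.3} The freedom to choose generators has a consequence
for the cone in $\B_{*}$ spanned by symplectic toric manifolds, which is
discussed in the appendix to [9]. Solomadin and Ustinovskiy [13] have
shown that the ring $MU_{*}$ is generated by smooth projective toric
varieties. Products of such varieties are toric, and applying $(*)$ to
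their equivariant projective embeddings shows that the group $\B_{*}$ is
generated by the symplectic toric manifolds
$(V,k\w) \times (\C P_{m},\w)$. Every element of $\B_{*}$ is therefore a
difference of two sums of symplectic toric manifolds.

\end{document}
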